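\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tk}{\tilde\kappa}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
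\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Classification of Quantum Drinfeld Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify quantum Drinfeld Hecke algebras for every finite group, every system of quantum parameters, and every field. The solutions of the Poincar\'e-Birkhoff-Witt conditions are assembled from forms of seven explicit types. We obtain them by computing, in all degrees, the Hochschild cohomology of a quantum polynomial algebra with coefficients twisted by an arbitrary graded automorphism. When the quantum parameters are roots of unity and the field is algebraically closed, we show that each quantum Drinfeld Hecke algebra is Morita equivalent to a direct factor of a nonquantum one. In characteristic zero, we determine which of these algebras are finite over their centers.
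\end{abstract}
\maketitle

\section{Introduction}

Drinfeld Hecke algebras deform the skew group algebra of a finite group $G$ acting on a polynomial ring by letting commutators of vectors take values in the group algebra. Symplectic reflection algebras and rational Cherednik algebras are the best known examples. The theory starts from a classification: over the complex numbers, a nonidentity group element can appear in a commutator only if its fixed space has codimension two, and the free parameters are read off from conjugacy classes and centralizers (see Drinfeld~\cite{Dr}, Etingof and Ginzburg~\cite{EG}, and Ram and Shepler~\cite{RS}).

In this article, we give the corresponding classification for the quantum polynomial algebra
\[
S_Q(V)=\K\langle v_1,\dots,v_n\rangle/\langle v_jv_i-q_{ij}v_iv_j:1\le i,j\le n\rangle
\]
over an arbitrary field $\K$. Levandovskyy and Shepler~\cite{LS} found necessary and sufficient conditions for relations $v_jv_i-q_{ij}v_iv_j\in\K G$ to define an algebra with the Poincar\'e-Birkhoff-Witt (PBW) property, called a \emph{quantum Drinfeld Hecke algebra}. They solved these conditions for diagonal groups and in dimension two. Naidu and Witherspoon~\cite{NW} used Hochschild cohomology to solve them over the complex numbers for several families of reflection groups. Shepler and Uhl~\cite{SU} treated infinite families of complex and mystic reflection groups by a combinatorial method that also applies in positive characteristic. The full Hochschild cohomology of $S_Q(V)\#G$ was found for diagonal groups by Naidu, Shroff, and Witherspoon~\cite{NSW}. To our knowledge, neither the algebras nor the cohomology have been determined for a general group.

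Our main result, Theorem~\ref{main}, solves the PBW conditions with no restriction on $G$, $Q$, or $\K$. It lists the group elements that may appear in a relation together with the forms that accompany them, and it expresses the space of parameters as a sum over conjugacy classes. The list comes from Theorem~\ref{cohomology}, which computes $\HH^m(S_Q(V),S_Q(V)g)$ for every $m$ and every graded automorphism $g$. This determines the graded vector space $\HH^\bullet(S_Q(V)\#G)$ whenever $|G|$ is invertible in $\K$. In the modular case it reduces that space to group hypercohomology of commutative Koszul complexes, which we do not evaluate; the classification does not require it.

The idea is to cut the quantum Koszul complex of $g$ into graded pieces and to identify each piece with part of the \emph{commutative} Koszul complex of a rescaled matrix $g_\gamma$. When $g$ preserves the grading that defines the twist, such a decomposition is a case of the work of Briggs and Witherspoon~\cite{BW} on twisted tensor products. An automorphism of $S_Q(V)$ may permute that grading, however, and then its complex is not a twisted tensor product of the kind they consider. We handle this with an action of the grading group on a quantum torus by twisted conjugation.

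Two structural results follow the classification. Suppose $\K$ is algebraically closed. If the $q_{ij}$ are roots of unity, then every quantum Drinfeld Hecke algebra becomes, after passing to matrices, a direct factor of a nonquantum Drinfeld Hecke algebra for a larger finite group (Theorem~\ref{morita}). Related results are known for particular algebras with $q_{ij}=\pm1$: Wang~\cite{Wang} removed signs from spin Hecke algebras by tensoring with a Clifford algebra, and Bazlov, Berenstein, Jones-Healey, and McGaw~\cite{BBJM} realized braided Cherednik algebras as twists of rational Cherednik algebras. In characteristic zero, we then decide exactly when a quantum Drinfeld Hecke algebra is finite over its center (Theorem~\ref{center}), extending the criterion of Etingof and Ginzburg~\cite{EG} for symplectic reflection algebras.

We recall the PBW conditions in Section~\ref{defs} and describe the Koszul complex through a quantum torus in Section~\ref{tori}. We compute Hochschild cohomology in Section~\ref{hoch} and deduce the classification in Section~\ref{class}. Section~\ref{roots} concerns roots of unity and Section~\ref{centers} concerns centers. We close in Section~\ref{examples} with examples, including a family of groups that need not be monomial.

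\section{Quantum Drinfeld Hecke Algebras and Blocks}\label{defs}

Let $V$ have basis $v_1,\dots,v_n$ and let $G\le\GL(V)$ be finite. Write $t_g$ for the basis elements of $\K G$. Given nonzero scalars $Q=(q_{ij})$ and elements $\kappa(v_i,v_j)=\sum_g\kappa_g(v_i,v_j)t_g$ of $\K G$, set
\[
\cH_{Q,\kappa}=T(V)\#G\,/\,\langle v_jv_i-q_{ij}v_iv_j-\kappa(v_i,v_j):1\le i,j\le n\rangle .
\]
This is a \emph{quantum Drinfeld Hecke algebra} if the monomials $v_1^{\alpha_1}\cdots v_n^{\alpha_n}t_g$ form a basis. We filter it with $V$ in degree $1$ and $\K G$ in degree $0$. A \emph{quantum $2$-form} is a bilinear form $\omega$ on $V$ with $\omega(v_i,v_i)=0$ and $\omega(v_j,v_i)=-q_{ij}^{-1}\omega(v_i,v_j)$. For $h$ in $G$, write $hv_i=\sum_kh^i_kv_k$.

\begin{theorem}[{\cite[Theorem~7.6]{LS}}]\label{LSthm}
The algebra $\cH_{Q,\kappa}$ is a quantum Drinfeld Hecke algebra if and only if $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$ for all $i,j$, the group $G$ acts on $S_Q(V)$ by automorphisms, each $\kappa_g$ is a quantum $2$-form, and the following hold for all $g,h$ in $G$. For $i<j<k$,
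\begin{equation}\label{jacobi}
\begin{split}
0={}&(q_{ik}q_{jk}\,gv_k-v_k)\,\kappa_g(v_i,v_j)+(q_{jk}v_j-q_{ij}\,gv_j)\,\kappa_g(v_i,v_k)\\
&+(gv_i-q_{ij}q_{ik}v_i)\,\kappa_g(v_j,v_k),
\end{split}
\end{equation}
and for $i<j$,
\begin{equation}\label{minors}
\kappa_{h^{-1}gh}(v_i,v_j)=\sum_{k<l}(h^i_kh^j_l-q_{ij}h^i_lh^j_k)\,\kappa_g(v_k,v_l).
\end{equation}
\end{theorem}

From now on, we assume that $Q$ and $G$ satisfy the conditions above that do not involve $\kappa$. We put $A=S_Q(V)$ and $S=S(V)$, and we write $\cP$ for the vector space of all $\kappa$ that define quantum Drinfeld Hecke algebras.

Following Kirkman, Kuzmanovich, and Zhang~\cite{KKZ}, we say that $i$ and $j$ lie in the same \emph{block} if $q_{ik}=q_{jk}$ for all $k$. For blocks $a,b$, let $V_a$ be the span of the $v_i$ with $i\in a$, and let $q_{ab}$ be the common value of $q_{ij}$ for $i\in a$ and $j\in b$. Note that $q_{aa}=1$. We use Jin's description of the graded automorphisms, which holds over any field.

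\begin{prop}[{\cite[Theorem~4.5]{Jin}}]\label{blocks}
An element $g$ of $\GL(V)$ defines an automorphism of $A$ if and only if there is a permutation $a\mapsto ga$ of the blocks with $g(V_a)=V_{ga}$ and $q_{ga,gb}=q_{ab}$ for all $a,b$.
\end{prop}

In particular, $q_{lk}=q_{ij}$ whenever $h^i_lh^j_k\ne0$. Condition~\eqref{minors} therefore says that
\begin{equation}\label{invariance}
\kappa_{h^{-1}gh}(x,y)=\kappa_g(hx,hy)\qquad\text{for all }x,y\text{ in }V.
\end{equation}

\section{Quantum Tori and Koszul Resolutions}\label{tori}

In this section, we write the quantum Koszul resolution (see Wambst~\cite{Wambst}) so that all quantum parameters are carried by a single tensor factor.

Let $\Gamma$ be the free abelian group with one generator $[a]$ for each block $a$, and let $\ep$ be the alternating bicharacter on $\Gamma$ with $\ep([a],[b])=q_{ab}$. We give $V_a$ degree $[a]$ and $V_a^*$ degree $-[a]$. A character $\theta:\Gamma\to\K^*$ is identified with the \emph{block scalar} matrix acting on $V_a$ by $\theta_a=\theta([a])$. Let $\cT$ be the quantum torus generated by invertible elements $u_a$ with $u_bu_a=q_{ab}u_au_b$. It is $\Gamma$-graded with one-dimensional components, and
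\[
t't=\ep(\alpha,\beta)\,tt'\qquad\text{for }t\in\cT_\alpha,\ t'\in\cT_\beta .
\]
By Proposition~\ref{blocks}, the group of graded automorphisms of $A$ acts on $\Gamma$, and it acts on $\cT$ by $g(u_a)=u_{ga}$.

For a $\Gamma$-graded vector space $M$, put $M^\cT=\bigoplus_\alpha M_\alpha\ot\cT_\alpha$. The map $v\mapsto v\ot u_a$ (for $v\in V_a$) defines an algebra isomorphism $A\cong S^\cT$, since it respects the relations and takes the standard monomials to a basis. Under this identification, graded automorphisms act diagonally on $S^\cT$. Moreover, $M\mapsto M^\cT$ is an exact functor from graded $S$-bimodules to $A$-bimodules.

We apply this functor to the Koszul resolution $R_m=S\ot\Wedge^mV\ot S$ of $S$, whose differential is
\[
1\ot x_0\wedge\dots\wedge x_m\ot1\ \longmapsto\ \sum_k(-1)^k(x_k\ot w_k\ot1-1\ot w_k\ot x_k),
\]
where $w_k$ is the wedge product with $x_k$ omitted. Each multiplication map $\cT_\alpha\ot\cT_\beta\to\cT_{\alpha+\beta}$ is bijective, so $R_m^\cT$ is the free $A$-bimodule on $(\Wedge^mV)^\cT$. Thus $R^\cT$ is a free bimodule resolution of $A$, equivariant for all graded automorphisms.

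Fix a graded automorphism $g$, not necessarily of finite order. Let $Ag$ be the bimodule $A$ with right action twisted by $g$. Then $\HH^\bullet(A,Ag)$ is the cohomology of the complex
\[
\cC_Q^m(g)=\Hom_\K\bigl((\Wedge^mV)^\cT,A\bigr)\cong(S\ot\Wedge^mV^*)^\cT,
\]
where we make the identification $(\phi\ot\tau)(w\ot t)=\phi(w)\ot t\tau$. For $\alpha$ in $\Gamma$, define
\[
\rho_\alpha:\cT\to\cT,\qquad\rho_\alpha(\tau)=u^{-1}\tau\,g(u)\quad\text{for any nonzero }u\in\cT_\alpha .
\]
This does not depend on $u$. Hence $\rho_\alpha\rho_\beta=\rho_{\alpha+\beta}$, and $\rho$ is an action of $\Gamma$ on the vector space $\cT$.

\begin{lemma}\label{diff}
Let $\xi_1,\dots,\xi_n$ be the basis dual to $v_1,\dots,v_n$, and let $a_i$ be the block of $i$. The differential of $\cC_Q(g)$ is
\[
d(\phi\ot\tau)=\sum_i\Bigl(v_i\,\xi_i\wedge\phi\ot\tau\;-\;g(v_i)\,\xi_i\wedge\phi\ot\rho_{[a_i]}(\tau)\Bigr).
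\]
\end{lemma}
\begin{proof}
Take each $x_k$ in a single block space $V_{b_k}$. Factoring $x_k\ot u_{b_k}$ out of the two terms of the Koszul differential, on the left and on the right respectively, shows that the value of $d\Phi$ on $x_0\wedge\dots\wedge x_m\ot t$ is
\begin{equation}\label{dPhi}
\sum_k(-1)^k\Bigl((x_k\ot u_{b_k})\,\Phi(w_k\ot u_{b_k}^{-1}t)-\Phi(w_k\ot tu_{b_k}^{-1})\,(gx_k\ot u_{gb_k})\Bigr).
\end{equation}
For $\Phi=\phi\ot\tau$, the two terms in parentheses are $x_k\phi(w_k)\ot t\tau$ and $\phi(w_k)g(x_k)\ot t\,\rho_{[b_k]}(\tau)$.
\end{proof}

The group $\Gamma_g=\Gamma/(g-1)\Gamma$ is free abelian on the $g$-orbits $c$ of blocks, and we write its elements as $\gamma=\sum_c\gamma_c\,c$. Since $\rho_\alpha$ maps $\cT_\beta$ onto $\cT_{\beta+g\alpha-\alpha}$, the differential preserves the $\Gamma_g$-grading. For an orbit $c$, put $V_c=\bigoplus_{a\in c}V_a$ and $[c]=\sum_{a\in c}[a]$. Define
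\begin{equation}\label{chi}
\chi_c(\gamma)=\ep([c],\beta-[a])\qquad\text{for any }a\in c\text{ and any }\beta\in\Gamma\text{ lifting }\gamma .
\end{equation}
The choices are immaterial because $[c]$ and $\ep$ are $g$-invariant.

\begin{definition}
For $\gamma$ in $\Gamma_g$, choose a block scalar $\theta$ with $\prod_{a\in c}\theta_a=\chi_c(\gamma)$ for every orbit $c$. The \emph{rescaling of $g$ in degree $\gamma$} is the matrix $g_\gamma=g\theta$.
\end{definition}

\begin{lemma}\label{functional}
Let $\cT_\gamma$ be the sum of the lines $\cT_\beta$ with $\beta$ lifting $\gamma$. There is a linear function $f:\cT_\gamma\to\K$, nonzero on each of these lines, with $f\circ\rho_\alpha=\theta(\alpha)f$ for all $\alpha$ in $\Gamma$.
\end{lemma}
\begin{proof}
The group $\Gamma$ permutes the lines transitively through $\rho$. The stabilizer of each line is the group of $g$-invariants in $\Gamma$, which has basis $\{[c]\}$. Let $c$ have size $\ell$, choose $a\in c$, and put $u=u_au_{ga}\cdots u_{g^{\ell-1}a}$. Applying $g$ moves the factor $u_a$ from the front to the back, so $g(u)=\ep([a],[c])\,u$. For $\tau\in\cT_\beta$ we obtain
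\[
\rho_{[c]}(\tau)=\ep([a],[c])\,\ep([c],\beta)\,\tau=\chi_c(\gamma)\,\tau=\theta([c])\,\tau .
\]
So the stabilizer acts on each line by $\theta$. Fix a nonzero $\tau_0$ in one line. Then $f(\rho_\alpha\tau_0)=\theta(\alpha)$ is a consistent definition, and $f$ has the required properties.
\end{proof}

\section{Hochschild Cohomology}\label{hoch}

We first recall the commutative computation (see Farinati~\cite{Far} and Ginzburg and Kaledin~\cite{GK}) in a form that does not assume diagonalizability. For $\sigma$ in $\GL(V)$, let $\cC(\sigma)$ be the complex $S\ot\Wedge^\bullet V^*$ with differential given by multiplication by $\sum_i(v_i-\sigma v_i)\xi_i$. It computes $\HH^\bullet(S,S\sigma)$. Let $r=\rank(1-\sigma)$, let $\vol$ span the $r$-th exterior power of the annihilator of $\ker(1-\sigma)$ in $V^*$, and put
\begin{equation}\label{E}
E^m(\sigma)=\vol\wedge\Wedge^{m-r}V^*\subset\Wedge^mV^* .
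\end{equation}
This space has dimension $\binom{\dim V-r}{m-r}$. It is all of $\Wedge^mV^*$ when $\sigma=1$, and it is zero when $r>m$. We use the same notation for automorphisms of other vector spaces.

\begin{lemma}\label{commutative}
The $m$-th cohomology of $\cC(\sigma)$ is $S\bigl(V/(1-\sigma)V\bigr)\ot E^m(\sigma)$. The cocycles that lie in $\Wedge^mV^*$ are exactly the elements of $E^m(\sigma)$.
\end{lemma}
\begin{proof}
Choose a basis $w_1,\dots,w_n$ of $V$ whose last $n-r$ vectors span $\ker(1-\sigma)$. The differential is multiplication by $\sum_{i\le r}y_iw_i^*$, where the $y_i=(1-\sigma)w_i$ are linearly independent. So $\cC(\sigma)$ is the Koszul cochain complex of the regular sequence $y_1,\dots,y_r$, tensored with the exterior algebra on the remaining $w_i^*$. This gives the first claim. A form $\phi$ in $\Wedge^mV^*$ is a cocycle exactly when $w_i^*\wedge\phi=0$ for all $i\le r$, which gives the second.
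\end{proof}

The matrix $g_\gamma$ preserves each $V_c$, so $\cC(g_\gamma)$ is also $\Gamma_g$-graded. For an orbit $c$ and any $a\in c$, put
\begin{equation}\label{ranks}
k_c=\dim\ker\bigl(1-\chi_c(\gamma)\,g^{|c|}\bigr)\big|_{V_a},\qquad r_c=\dim V_c-k_c .
\end{equation}
A vector of $V_c$ fixed by $g_\gamma$ is determined by its component in $V_a$. That component can be any vector fixed by $g_\gamma^{|c|}$, which equals $\chi_c(\gamma)g^{|c|}$ on $V_c$. Thus $r_c$ is the rank of $1-g_\gamma$ on $V_c$.

\begin{theorem}\label{cohomology}
Let $g$ be any graded automorphism of $A=S_Q(V)$, over any field, and let $\gamma\in\Gamma_g$.
\begin{enumerate}
\item[(i)] The map $\phi\ot\tau\mapsto f(\tau)\phi$ is an isomorphism of complexes $\cC_Q(g)_\gamma\to\cC(g_\gamma)_\gamma$. Hence
\[
\HH^\bullet(A,Ag)\cong\bigoplus_{\gamma\in\Gamma_g}\Bigl(S\bigl(V/(1-g_\gamma)V\bigr)\ot E^\bullet(g_\gamma)\Bigr)_\gamma .
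\]
\item[(ii)] With the convention that $S^j=0$ for $j<0$,
\[
\sum_m\dim\HH^m(A,Ag)_\gamma\,z^m=\prod_c\ \sum_{p=0}^{k_c}\binom{k_c}{p}\dim S^{\gamma_c+r_c+p}(\K^{k_c})\;z^{r_c+p}.
\]
\item[(iii)] Let $h$ be a graded automorphism that commutes with $g$ and fixes $\gamma$. There are a block scalar $\psi$ and a constant $\lambda$ with $f(h\tau)=\lambda\psi(\beta)f(\tau)$ for all $\tau\in\cT_\beta\subset\cT_\gamma$. The matrix $h\psi$ commutes with $g_\gamma$, and the isomorphism in \textup{(i)} carries the action of $h$ to $\lambda$ times the natural action of $h\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map in (i) is bijective because $f$ is nonzero on each line. By Lemmas~\ref{diff} and~\ref{functional}, it sends $d(\phi\ot\tau)$ to
\[
f(\tau)\sum_i\bigl(v_i-\theta_{a_i}g(v_i)\bigr)\xi_i\wedge\phi ,
\]
and $\theta_{a_i}g(v_i)=g_\gamma(v_i)$. So it is a map of complexes, and Lemma~\ref{commutative} completes (i).

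The cohomology of $\cC(g_\gamma)$ is a tensor product over the orbits $c$. The factor for $c$ is a polynomial ring in $k_c$ variables of degree $c$, tensored with forms. In cohomological degree $r_c+p$, these forms span a space of dimension $\binom{k_c}{p}$ and have degree $-(r_c+p)c$. This proves (ii).

For (iii), put $s(\beta)=f(h\tau)/f(\tau)$ for nonzero $\tau\in\cT_\beta$. Since $h\rho_\alpha=\rho_{h\alpha}h$, we have
\[
s(\beta+g\alpha-\alpha)=s(\beta)\,\theta(h\alpha)/\theta(\alpha).
\]
So $g\alpha-\alpha\mapsto\theta(h\alpha)/\theta(\alpha)$ is a well-defined character of $(g-1)\Gamma$. It extends to a character $\psi$ of $\Gamma$ because $\Gamma_g$ is free, and then $s/\psi$ is a constant $\lambda$. The identity $\psi_{ga}\theta_a=\psi_a\theta_{ha}$ says that $h\psi$ commutes with $g\theta$. Finally, $h$ sends $\phi\ot\tau$ to $h\phi\ot h\tau$, whose image is $\lambda\psi(\beta)f(\tau)\,h\phi$ when $\phi$ has degree $\beta$.
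\end{proof}

The group $G$ acts by conjugation on the pairs $(g,\gamma)$ with $g\in G$ and $\gamma\in\Gamma_g$. Let $G_{g,\gamma}$ be the stabilizer of $(g,\gamma)$. It acts on $\cC(g_\gamma)_\gamma$ as in Theorem~\ref{cohomology}(iii).

\begin{cor}\label{smash}
Over any field, $\HH^\bullet(A\#G)$ is the direct sum of the group hypercohomology spaces $\mathbb H^\bullet(G_{g,\gamma},\cC(g_\gamma)_\gamma)$, taken over representatives $(g,\gamma)$ of the $G$-orbits. If $|G|$ is invertible in $\K$, then
\[
\HH^m(A\#G)\cong\bigoplus_{(g,\gamma)}\Bigl(\bigl(S(V/(1-g_\gamma)V)\ot E^m(g_\gamma)\bigr)_\gamma\Bigr)^{G_{g,\gamma}}.
\]
\end{cor}
\begin{proof}
The bimodule $A\#G$ is induced from the module $A$ over $A^e\#G$, so $\HH^\bullet(A\#G)=\Ext^\bullet_{A^e\#G}(A,A\#G)$ (compare \c Stefan~\cite{Stefan}). Tensoring $R^\cT$ with a free resolution of the trivial $G$-module identifies this with $\mathbb H^\bullet(G,\bigoplus_g\cC_Q(g))$. Now apply Shapiro's lemma and Theorem~\ref{cohomology}.
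\end{proof}

\section{Classification of Parameters}\label{class}

In this section, we solve the conditions of Theorem~\ref{LSthm}. Fix $g$ in $G$ and an unordered pair $\{c,c'\}$ of $g$-orbits of blocks, allowing $c=c'$. A quantum $2$-form is \emph{supported on} $\{c,c'\}$ if it vanishes on $V_a\times V_b$ for all $(a,b)$ outside $(c\times c')\cup(c'\times c)$. Every quantum $2$-form is uniquely a sum of forms supported on the various pairs. If $g$ fixes the block $a$ and $\lambda\in\K^*$, we abbreviate
\[
E^m_a(\lambda)=E^m\bigl(\lambda^{-1}g|_{V_a}\bigr)\subset\Wedge^mV_a^* .
\]
For instance, $E^1_a(\lambda)$ is $V_a^*$ if $g$ acts on $V_a$ as $\lambda$. It is the annihilator of the $\lambda$-eigenspace if that eigenspace is a hyperplane of $V_a$, and it is zero otherwise.

\begin{definition}\label{types}
Choose $a\in c$ and $b\in c'$. We define a space $\cP(g;c,c')$ of quantum $2$-forms $\omega$ supported on $\{c,c'\}$. It is zero unless
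\begin{equation}\label{outside}
g\text{ acts on }V_s\text{ as the scalar }q_{sa}q_{sb}\text{ for every block }s\notin c\cup c'
\end{equation}
and, after possibly interchanging $c$ and $c'$, one of the following seven cases occurs. In each case it consists of the forms $\omega$ described.
\begin{enumerate}
\item[(I)] $c=c'=\{a\}$.

The restriction of $\omega$ to $V_a$ lies in $E^2_a(1)$.
\item[(II)] $c=\{a\}$ and $c'=\{b\}$ are distinct.

The restriction of $\omega$ to $V_a\times V_b$ lies in $E^1_a(q_{ab})\ot E^1_b(q_{ba})$.
\item[(III)] $c=c'$ has two elements and $\dim V_a=1$.

There is no condition on $\omega$.
\item[(IV)] $c=c'$ has two elements, $\dim V_a=2$, and $g^2=-1$ on $V_a$.

We have $\omega(x,y)=\omega(y,gx)$ for all $x,y\in V_c$.
\item[(V)] $c=c'$ has three elements, $\dim V_a=1$, and $g^3=1$ on $V_a$.

We have $\omega(gx,gy)=\omega(x,y)$ for all $x,y\in V_c$.
\item[(VI)] $c$ has two elements, $c'=\{b\}$, $\dim V_a=1$, and $g^2=q_{ab}^2$ on $V_a$.

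We have $\omega(x,\cdot)|_{V_b}\in E^1_b(q_{ba})$ and $\omega(x,y)=\omega(y,gx)$ for all $x\in V_c$ and $y\in V_b$.
\item[(VII)] $c\ne c'$ each have two elements, $\dim V_a=\dim V_b=1$, and $g^2$ acts as $q_{ab}q_{ga,b}$ on $V_a$ and as its inverse on $V_b$.

We have $\omega(x,y)=\omega(y,gx)$ for all $(x,y)$ in $V_c\times V_{c'}$ or $V_{c'}\times V_c$.
\end{enumerate}
\end{definition}

The group $G$ acts by conjugation on the pairs $(g,\{c,c'\})$. Write $G(g;c,c')$ for the stabilizer, that is, the subgroup of the centralizer of $g$ that preserves $\{c,c'\}$.

\begin{theorem}\label{main}
Let $\K$ be any field and let $G\le\GL(V)$ be any finite group acting on $S_Q(V)$ by automorphisms.
\begin{enumerate}
\item[(i)] A quantum $2$-form $\kappa_g$ satisfies \eqref{jacobi} if and only if it lies in $\bigoplus_{\{c,c'\}}\cP(g;c,c')$.
\item[(ii)] Suppose \eqref{outside} holds. Then $\cP(g;c,c')$ is one-dimensional in cases \textup{(III)}, \textup{(IV)}, \textup{(V)}, and \textup{(VII)}. It is isomorphic to $E^2_a(1)$ in case \textup{(I)}, to $E^1_a(q_{ab})\ot E^1_b(q_{ba})$ in case \textup{(II)}, and to $E^1_b(q_{ba})$ in case \textup{(VI)}.
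\item[(iii)] The quantum Drinfeld Hecke algebras for $Q$ and $G$ are parametrized by
\[
\cP\cong\bigoplus_{(g,\{c,c'\})}\cP(g;c,c')^{G(g;c,c')},
\]
where the sum runs over representatives of the $G$-orbits. An invariant form $\omega$ in the summand for $(g,\{c,c'\})$ corresponds to the parameter
\[
\kappa(x,y)=\sum_{h\in G/G(g;c,c')}\omega(h^{-1}x,h^{-1}y)\;t_{hgh^{-1}} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We translate \eqref{jacobi} into a statement about $g_\gamma$, list the possible orbits, and translate back.

\smallskip
\emph{Step 1: Condition \eqref{jacobi} is the cocycle condition.}
We regard a quantum $2$-form $\omega$ as the scalar-valued cochain in $\cC_Q^2(g)$ that sends $(y\wedge x)\ot u_bu_a$ to $\omega(x,y)$, for $x\in V_a$ and $y\in V_b$. Write $u_i$ for $u_{a_i}$ and put $t=u_ku_ju_i$. Then
\begin{gather*}
u_k^{-1}t=u_ju_i,\qquad u_j^{-1}t=q_{jk}u_ku_i,\qquad u_i^{-1}t=q_{ij}q_{ik}u_ku_j,\\
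tu_k^{-1}=q_{ik}q_{jk}u_ju_i,\qquad tu_j^{-1}=q_{ij}u_ku_i,\qquad tu_i^{-1}=u_ku_j .
\end{gather*}
By \eqref{dPhi}, the value of $d\kappa_g$ on $v_k\wedge v_j\wedge v_i\ot t$ is the negative of the right side of \eqref{jacobi}. So \eqref{jacobi} says that $d\kappa_g=0$. The forms supported on $\{c,c'\}$ are those of degree $\gamma=-c-c'$, and $d$ preserves degree. We may therefore consider a single form $\omega$ of degree $\gamma$.

\smallskip
\emph{Step 2: Passage to an alternating form.}
For $(a,b)$ in $(c\times c')\cup(c'\times c)$, put $f_{ab}=f(u_a^{-1}u_b^{-1})\ne0$. The isomorphism of Theorem~\ref{cohomology}(i) sends $\omega$ to the alternating form $\Omega$ with
\[
\Omega(y,x)=f_{ab}\,\omega(x,y)\qquad(x\in V_a,\ y\in V_b).
\]
Since $\rho_{[a]}(u_b^{-1}u_{ga}^{-1})=u_a^{-1}u_b^{-1}$, we have $f_{ab}=\theta_af_{b,ga}=\theta_a\theta_bf_{ga,gb}$. It follows that
\begin{align}
\Omega(y,\,x+g_\gamma x)&=f_{ab}\bigl(\omega(x,y)-\omega(y,gx)\bigr),\label{dict1}\\
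\Omega(g_\gamma y,\,g_\gamma x)&=f_{ab}\,\omega(gx,gy).\label{dict2}
\end{align}
For each $g$-orbit $o$, let $m_o=-\gamma_o$ be its multiplicity in $c+c'$. By Lemma~\ref{commutative}, $\omega$ is a cocycle if and only if
\begin{equation}\label{tensor}
\Omega\in E^2(g_\gamma)_\gamma=\bigotimes_oE^{m_o}\bigl(g_\gamma|_{V_o}\bigr).
\end{equation}
This space is zero unless $r_o\le m_o$ for all $o$. By \eqref{ranks}, for $s\in o$,
\begin{equation}\label{rank}
r_o=(|o|-1)\dim V_s+\rank\bigl(1-\chi_o(\gamma)g^{|o|}\bigr)\big|_{V_s}.
\end{equation}

\smallskip
\emph{Step 3: The orbits.}
Fix $a\in c$ and $b\in c'$, and compute \eqref{chi} with $\beta=-[a]-[b]$. If $o=\{s\}$, then $g_\gamma$ acts on $V_s$ as $(q_{sa}q_{sb})^{-1}g$. For $o\ne c,c'$ we need $r_o=0$, and by \eqref{rank} this is exactly condition \eqref{outside}. Assume it from now on.

Suppose first that $c\ne c'$, so that $m_c=1$. By \eqref{rank}, there are two ways to have $r_c\le1$. One is $c=\{a\}$, and then the factor for $c$ in \eqref{tensor} is $E^1_a(q_{ab})$. The other is $|c|=2$, $\dim V_a=1$, and $\chi_c(\gamma)g^2=1$ on $V_a$. Here $\ep([c],[a])=q_{ga,a}=q_{a,ga}$ has square $1$, so
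\[
\chi_c(\gamma)=\ep([c],-2[a]-[b])=(q_{ab}q_{ga,b})^{-1}.
\]
The factor for $c$ is then the line of functionals on $V_c$ that vanish on the fixed vectors $x+g_\gamma x$. By \eqref{dict1}, this imposes $\omega(x,y)=\omega(y,gx)$ for $x\in V_c$ and $y\in V_{c'}$. The same alternatives apply to $c'$. We have $q_{ga,b}=q_{ab}$ if $gb=b$, and $q_{ba}q_{gb,a}=(q_{ab}q_{ga,b})^{-1}$ if both orbits have two elements. Combining the alternatives gives cases (II), (VI), and (VII), with the stated dimensions.

Now suppose that $c=c'$, so that $m_c=2$, and take $b=a$. Then $\chi_c(\gamma)=\ep([c],[a])^{-3}$. We need $(|c|-1)\dim V_a\le2$, which leaves four possibilities.

If $|c|=1$, the factor is $E^2_a(1)$. This is case (I).

If $|c|=2$ and $\dim V_a=1$, then $V_c$ is a plane, and $E^2(g_\gamma|_{V_c})=\Wedge^2V_c^*$ whatever the rank. This is case (III).

Let $|c|=2$ and $\dim V_a=2$. All other blocks $s$ are fixed by $g$, so $q_{as}=q_{ga,s}$ for these. If $q_{a,ga}$ were $1$, then $a$ and $ga$ would be the same block. Hence $q_{a,ga}=-1$ and $\chi_c(\gamma)=-1$. So $r_c\le2$ means that $g^2=-1$ on $V_a$, and then $r_c=2$. The factor is the line of alternating forms on $V_c$ whose radical contains the fixed vectors $x+g_\gamma x$. By \eqref{dict1}, this is case (IV).

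Finally, let $|c|=3$ and $\dim V_a=1$. Since $q_{g^2a,a}=q_{a,ga}$, we have $\ep([c],[a])=1$. So $r_c\le2$ means that $g^3=1$ on $V_a$. Then $g_\gamma$ permutes a basis $x,g_\gamma x,g_\gamma^2x$ of $V_c$ cyclically, and the factor is the line of alternating forms with $x+g_\gamma x+g_\gamma^2x$ in the radical. This condition reads
\[
\Omega(x,g_\gamma x)=\Omega(g_\gamma x,g_\gamma^2x)=\Omega(g_\gamma^2x,x),
\]
which says that $\Omega$ is $g_\gamma$-invariant. By \eqref{dict2}, this is case (V). We have proved (i) and (ii).

\smallskip
\emph{Step 4: Invariance.}
By Theorem~\ref{LSthm}, \eqref{invariance}, and (i), the space $\cP$ consists of the $G$-invariants in $\bigoplus\cP(g;c,c')\,t_g$, where the sum is over all pairs $(g,\{c,c'\})$. The group permutes the summands as it permutes the pairs. An invariant is therefore determined by its components at orbit representatives, and each of these is an arbitrary invariant of the stabilizer. This gives (iii) in every characteristic.
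\end{proof}

\begin{remark}
The proof shows that the component of $\kappa_g$ on $\{c,c'\}$ vanishes unless the rescaling $g_{-c-c'}$ fixes a subspace of codimension at most two. This is the quantum form of the classical condition. In particular, an element appearing in a relation permutes the blocks trivially, by a transposition, by a $3$-cycle, or by a double transposition. Nontrivial Jordan blocks are allowed for in the spaces $E^m_a(\lambda)$.
\end{remark}

\section{Roots of Unity}\label{roots}

In this section, we assume that $\K$ is algebraically closed and that every $q_{ij}$ is a root of unity. We write $\cH_{1,\kappa}$ for the algebra of Section~\ref{defs} with all quantum parameters equal to $1$. Here we allow the group to act with a kernel, and we call $\cH_{1,\kappa}$ a \emph{Drinfeld Hecke algebra} when it has the PBW basis.

The radical $\Gamma_0$ of $\ep$ has finite index in $\Gamma$. This index is invertible in $\K$, because $\Gamma/\Gamma_0$ embeds in $\Hom(\Gamma,\K^*)$. The center of $\cT^{\rm op}$ is spanned by its components with degree in $\Gamma_0$. Choose a finite-dimensional simple $\cT^{\rm op}$-module $M$, say of dimension $\nu$. It is given by invertible matrices $U_a$ with
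\[
U_bU_a=q_{ab}^{-1}U_aU_b .
\]
The monomials $U^\alpha$ span $\End(M)$ and are scalar for $\alpha\in\Gamma_0$. Monomials from different cosets of $\Gamma_0$ have different weights under conjugation by the $U_a$. So coset representatives give a basis of $\End(M)$ by weight vectors of distinct weights, and $\nu^2=|\Gamma/\Gamma_0|$. Define the group
\[
\tG=\{(g,W)\in G\times\SL(M):\ WU_aW^{-1}\in\K^*U_{ga}\text{ for all }a\}.
\]
If $WU_aW^{-1}=\lambda_aU_{ga}$, we let $(g,W)$ act on $V$ by sending $v\in V_a$ to $\lambda_a\,g(v)$. The pairs $(1,\zeta)$ with $\zeta^\nu=1$ form a central subgroup acting trivially on $V$. Let $e=\nu^{-1}\sum_\zeta\zeta^{-1}t_{(1,\zeta)}$ be the corresponding central idempotent.

\begin{lemma}\label{cover}
The group $\tG$ is finite, and $t_{(g,W)}\mapsto t_g\ot W$ defines an isomorphism $e\K\tG\cong\K G\ot\End(M)$. If $(g,W)\in\tG$ and $g$ fixes every block, then $W$ is a multiple of some $U^\alpha$.
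\end{lemma}
\begin{proof}
Fix $g$. The matrices $U_{ga}$ define a second simple representation of $\cT^{\rm op}$ on $M$. The ratio of the two central characters is a character of $\Gamma_0$, and it extends to $\Gamma$ since $\K^*$ is divisible. After rescaling the $U_{ga}$, we may thus assume that the central characters agree. The quotient of $\cT^{\rm op}$ defined by this central character has dimension $\nu^2$, so both representations identify it with $\End(M)$. By the Skolem-Noether theorem, they are conjugate. Hence some $(g,W_g)$ lies in $\tG$.

Suppose that conjugation by $W$ preserves each line $\K U_a$. It then rescales the $U^\alpha$ by a character of $\Gamma/\Gamma_0$. Since $\ep$ is nondegenerate on this group, $W$ is a multiple of some $U^\alpha$. So the elements of $\tG$ above $g$ are the pairs $(g,W)$ with $W$ a determinant-one multiple of some $W_gU^\alpha$. Thus $|\tG|=\nu^3|G|$, and the given map is a surjection between algebras of dimension $\nu^2|G|$.
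\end{proof}

We identify $e\K\tG$ with $\K G\ot\End(M)$. For a quantum $2$-form $\kappa$ with values in $\K G$, put
\[
\tk(x,y)=\kappa(x,y)\ot U_bU_a\qquad(x\in V_a,\ y\in V_b).
\]
The relations among the $U_a$ show that $\tk$ is alternating.

\begin{theorem}\label{morita}
The map $\kappa\mapsto\tk$ is a linear bijection from $\cP$ onto the space of parameters with values in $e\K\tG$ that define Drinfeld Hecke algebras for $\tG$. For $\kappa$ in $\cP$, there is an isomorphism of filtered algebras
\[
\cH_{Q,\kappa}\ot\End(M)\cong e\,\cH_{1,\tk}.
\]
In particular, $\cH_{Q,\kappa}$ is Morita equivalent to a direct factor of a Drinfeld Hecke algebra.
\end{theorem}
\begin{proof}
By the definition of the action of $\tG$, the assignments $v\mapsto v\ot U_a$ (for $v\in V_a$) and $t_{(g,W)}\mapsto t_g\ot W$ define a graded homomorphism
\[
e\bigl(T(V)\#\tG\bigr)\longrightarrow\bigl(T(V)\#G\bigr)\ot\End(M).
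\]
It is bijective by Lemma~\ref{cover} and the invertibility of the $U_a$. For $x\in V_a$ and $y\in V_b$, it sends $e(yx-xy)-\tk(x,y)$ to
\[
\bigl(yx-q_{ab}xy-\kappa(x,y)\bigr)\ot U_bU_a .
\]
The ideals of relations therefore correspond, and we obtain the stated isomorphism for every quantum $2$-form $\kappa$. The case $\kappa=0$ gives $(A\#G)\ot\End(M)\cong e(S\#\tG)$. The other factor $(1-e)\cH_{1,\tk}$ is $(1-e)(S\#\tG)$. Comparing dimensions of filtered pieces, we see that $\cH_{Q,\kappa}$ has the PBW basis if and only if $\cH_{1,\tk}$ does.

It remains to prove surjectivity. Let $\kappa'$ take values in $e\K\tG$ and define a Drinfeld Hecke algebra. Conjugating the relations shows that $\kappa'$ is $\tG$-equivariant. For each block $s$, some pair $(1,\lambda U_s)$ lies in $\tG$, and it acts on $V_a$ by the scalar by which it conjugates $U_a$. So for $x\in V_a$ and $y\in V_b$, the element $\kappa'(x,y)$ has the same weight as $1\ot U_bU_a$. It therefore lies in $\K G\ot U_bU_a$, and $\kappa'=\tk$ for a quantum $2$-form $\kappa$.
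\end{proof}

\begin{remark}\label{PI}
Such a filtered isomorphism can exist only at roots of unity. Indeed, $S\#\tG$ satisfies a polynomial identity for any finite group $\tG$, while $S_Q(V)$ does so only if all $q_{ij}$ are roots of unity (see \cite[Chapter~I.14]{BG}).
\end{remark}

\section{Centers}\label{centers}

In this section, $\K$ is algebraically closed of characteristic zero. Etingof and Ginzburg~\cite{EG} showed that a symplectic reflection algebra is finite over its center exactly when the coefficient of the identity in its relations vanishes. The group $\tG$ need not act faithfully or symplectically, so we need a more general statement. The proof follows their strategy of bounding the degree of a bracket on the center.

\begin{prop}\label{classical}
Let $H=\cH_{1,\kappa}$ be a Drinfeld Hecke algebra for a finite group $F$ acting on $V$ with kernel $N$, and put $\kappa_N=\sum_{g\in N}\kappa_gt_g$. Then $H$ is a finite module over its center if and only if $\kappa_N=0$. In that case, $\Gr Z(H)=Z(S\#F)$.
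\end{prop}
\begin{proof}
Put $B=S\#F=\Gr H$. The algebra $S\ot Z(\K N)$ is the coordinate ring of a finite disjoint union $Y$ of copies of $V^*$, and $Z(B)=\K[Y]^F$. The group $F/N$ acts freely on a dense open subset of $Y$. By equivariance, $\kappa_N$ takes values in $Z(\K N)$.

We first describe the derivations of $B$. We have $\HH^1(B)=(\bigoplus_g\HH^1(S,Sg))^F$. By Lemma~\ref{commutative}, for $g\notin N$ the space $\HH^1(S,Sg)$ is nonzero only if $g$ is a reflection. In that case $g$ acts on it by $\det(g)^{-1}\ne1$, so it contributes no invariants. Hence every derivation $D$ of $B$ is the sum of an inner derivation and a derivation that kills $\K F$ and is given on $V$ by an invariant vector field $X$ on $Y$. Here $X(v)$ is the component of $D(v)$ in $S\ot\K N$, since this component vanishes for inner derivations. Note that $D$ and $X$ agree on $Z(B)$.

Let $z\in Z(B)$ be homogeneous of degree $d$. A \emph{$k$-lift} of $z$ is an element $\tilde z$ of the filtered piece $H_d$ that maps to $z$ and satisfies $[\tilde z,H_j]\subset H_{d+j-k}$ for all $j$. Commutation with a $k$-lift induces a derivation of $B$ of degree $d-k$. Let $X_z$ be its vector field.

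Suppose that every homogeneous central element has a $k$-lift. We claim that $X_z$ does not depend on the lift. The difference $y$ of two lifts lies in $H_{d-1}$. If $y\in H_{d-i}$ with $1\le i<k$, then its image in $B_{d-i}$ is central. Subtracting a $k$-lift of that image moves $y$ into $H_{d-i-1}$ without changing the induced derivation of degree $d-k$. We eventually reach $y\in H_{d-k}$, which induces an inner derivation. This proves the claim.

Products of $k$-lifts are $k$-lifts, so $z\mapsto X_z$ is a derivation of degree $-k$. The map $Y\to Y/F$ is generically \'etale, and therefore
\[
X_z=\sum_{i,j}\Pi_{ij}\,\frac{\partial z}{\partial v_i}\,\frac{\partial}{\partial v_j}
\]
for unique rational functions $\Pi_{ij}$ on $Y$, homogeneous of degree $2-k$. The tensor $\Pi$ is skew, because $X_z(z')$ is the image of $[\tilde z,\tilde z']$ in $B$.

We show that $\Pi$ is regular. Let $p$ be a general point of a prime divisor of $Y$. Its stabilizer fixes the divisor pointwise. The differentials of invariants at $p$ span the covectors fixed by the stabilizer, and these have codimension at most one. So there are local coordinates $z_1,\dots,z_{n-1},x$ at $p$ with each $z_i$ invariant. Each $\Pi(dz_i,\cdot)=X_{z_i}$ is regular, and $\Pi(dx,dx)=0$. Hence $\Pi$ is regular at $p$. Since $Y$ is smooth, the $\Pi_{ij}$ are polynomials, and so $\Pi=0$ whenever $k>2$.

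Now $2$-lifts always exist: take a preimage of $z$ in $V^{\ot d}\ot\K N$, average it over $F$, and map it to $H$. The defining relations of $H$ show that, for $k=2$,
\begin{equation}\label{bracket}
X_z(v)=\sum_i\kappa_N(v,v_i)\,\frac{\partial z}{\partial v_i}.
\end{equation}
If $X_z=0$, then the derivation induced by a $k$-lift is inner, and subtracting an element of $H_{d-k}$ produces a $(k+1)$-lift. So if $\kappa_N=0$, induction gives $k$-lifts for all $k$. A $(d+2)$-lift commutes with $H_1$ and is thus central. Hence $\Gr Z(H)=Z(B)$. Since $B$ is finite over $Z(B)$, the algebra $H$ is finite over $Z(H)$.

Suppose instead that $\kappa_N\ne0$. The components of $Y$ on which $\kappa_N$ is nonzero form an $F$-stable set, and they define a nonzero idempotent $e'$ in $\K N$ that is central in $H$. Any element of $Z(H)$ is a $2$-lift of its leading term $z$, so $X_z=0$. By \eqref{bracket}, on each of these components $z$ is killed by a fixed nonzero constant vector field. Hence $\dim(e'Z(H)\cap H_d)=O(d^{n-1})$, and $e'Z(H)$ has Gelfand-Kirillov dimension at most $n-1$. But $e'H$ has Gelfand-Kirillov dimension $n$, so it is not a finite module over $e'Z(H)$.
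\end{proof}

For $1\le i,j\le n$, let $D_{ij}$ be the diagonal matrix with $D_{ij}v_k=q_{ki}q_{kj}v_k$.

\begin{theorem}\label{center}
A quantum Drinfeld Hecke algebra $\cH=\cH_{Q,\kappa}$ is a finite module over its center if and only if
\begin{enumerate}
\item[(i)] every $q_{ij}$ is a root of unity, and
\item[(ii)] $\kappa_{D_{ij}}(v_i,v_j)=0$ for all $i,j$ such that $D_{ij}\in G$.
\end{enumerate}
In that case, $\Gr Z(\cH)=Z(S_Q(V)\#G)$.
\end{theorem}
\begin{proof}
If $\cH$ is finite over its center, it satisfies a multilinear polynomial identity. So do $\Gr\cH$ and its subalgebra $A$, and (i) follows as in Remark~\ref{PI}.

Assume (i). By Theorem~\ref{morita} and its proof, $\cH_{1,\tk}$ is the product of $\cH\ot\End(M)$ and $(1-e)(S\#\tG)$, and the second factor is finite over its center. By Proposition~\ref{classical}, it suffices to show that (ii) is equivalent to $\tk_N=0$, where $N$ is the kernel of the action of $\tG$ on $V$.

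For $i\in a$ and $j\in b$, we have $\tk(v_i,v_j)=\sum_g\kappa_g(v_i,v_j)\,t_g\ot U_bU_a$. If $g$ moves some block, then no element of $\tG$ above $g$ lies in $N$, so the term for $g$ does not contribute to $\tk_N$. If $g$ fixes every block, then $t_g\ot U_bU_a$ is a multiple of $e\,t_{(g,W)}$, with $W$ a multiple of $U_bU_a$. Since $WU_sW^{-1}=(q_{sa}q_{sb})^{-1}U_s$, the element $(g,W)$ acts on $V$ as $gD_{ij}^{-1}$. Hence $\tk_N(v_i,v_j)$ equals $\kappa_{D_{ij}}(v_i,v_j)\,t_{D_{ij}}\ot U_bU_a$ if $D_{ij}\in G$, and it is zero otherwise.
\end{proof}

We do not treat centers in positive characteristic, where the lifting argument above does not apply as it stands.

\section{Examples}\label{examples}

In this section, we read off three parameter spaces from Theorem~\ref{main}.

\begin{example}
Let $n=3$ and $q_{12}=q_{23}=q_{31}=q$ for any $q\ne1$ in $\K^*$. Let $G$ be generated by the cyclic permutation $g$ of the basis. The blocks are singletons. The identity gives one orbit of type (II), and each of $g$ and $g^2$ gives an invariant line of type (V). So in every characteristic, the quantum Drinfeld Hecke algebras are given by
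\[
v_2v_1-q\,v_1v_2=v_3v_2-q\,v_2v_3=v_1v_3-q\,v_3v_1=\lambda_0+\lambda_1t_g+\lambda_2t_{g^2}
\]
with arbitrary $\lambda_0,\lambda_1,\lambda_2$ in $\K$.
\end{example}

\begin{example}
Assume that $\K$ does not have characteristic two. Let $n\ge4$, let $q_{ij}=-1$ for $i\ne j$, and let the symmetric group permute the basis (compare \cite{NW,SU}). The blocks are singletons, and \eqref{outside} says that $g$ fixes every index outside $c\cup c'$. Five orbits of pairs $(g,\{c,c'\})$ contribute. The identity gives type (II), a transposition gives types (III) and (VI), a $3$-cycle gives type (V), and a double transposition gives type (VII). In each case, $\cP(g;c,c')$ is spanned by the symmetric form that takes the value $1$ on every pair $(v_i,v_j)$ with $i\in c$, $j\in c'$, and $i\ne j$. This form is invariant under the stabilizer, so $\dim\cP=5$. No $D_{ij}$ with $i\ne j$ is a permutation matrix. Hence over an algebraically closed field of characteristic zero, all of these algebras are finite over their centers by Theorem~\ref{center}.
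\end{example}

\begin{example}
Again exclude characteristic two. Let $V$ be the sum of $m\ge2$ planes $V_a$, with $q_{aa}=1$ and $q_{ab}=-1$ for $a\ne b$. Let $G$ be the wreath product $\Delta\wr\mathfrak S_m$ for any finite subgroup $\Delta$ of $\SL_2(\K)$. Every block has dimension two, so only types (I), (II), and (IV) can occur.

In type (I), the element $g$ lies in a single factor $\Delta$, and $\cP(g;c,c')=\Wedge^2V_a^*$ is invariant under the stabilizer. This gives one parameter for each conjugacy class of $\Delta$.

Type (II) requires an element of $\Delta$ with eigenvalue $-1$, and some power of such an element is $-1$. But then the copy of $-1$ in the factor for $a$ lies in the stabilizer and negates the form. So type (II) contributes nothing.

Type (IV) occurs exactly when $-1\in\Delta$, and the relevant elements $g$ form one conjugacy class. The proof of Theorem~\ref{main} shows that the form is determined by its restriction to $V_a$. The stabilizer is generated by $g$ and by elements that preserve $V_a$ and act on it with determinant one. All of these fix the form.

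Thus $\dim\cP$ is the number of conjugacy classes of $\Delta$, increased by one if $-1\in\Delta$. Over an algebraically closed field of characteristic zero, the algebra is finite over its center exactly when $\kappa_1=0$.
\end{example}

\end{document}
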